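\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\Xhat}{\widehat{X}}
\newcommand{\Bhat}{\widehat{B}}
\newcommand{\uhat}{\hat{u}}
\newcommand{\ut}{\tilde{u}}
\newcommand{\muhat}{\hat{\mu}}
\newcommand{\Om}{\Omega}
\newcommand{\Omhat}{\Omega^\wedge}
\newcommand{\Np}{N^{1,p}}
\newcommand{\CPI}{C_{\rm PI}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Ball averages and extensions of Newtonian Sobolev functions
to the completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
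\maketitle

\noindent{\small{\bf Abstract}.
We give an elementary proof of the theorem of Bj\"orn and Bj\"orn that, under
local doubling and Poincar\'e assumptions, Newtonian functions on a metric
space extend to its completion, with comparable minimal weak upper gradients
and with the extension given by limits of averages. The upper gradient
inequality is checked directly for the averages. Partitions of unity, weak
compactness, self-improvement of Poincar\'e inequalities and quasieverywhere
Lebesgue point theorems are not needed. The same argument covers $p=1$ and
gives an explicit constant.

\bigskip\noindent
\emph{Key words and phrases}: completion, Lebesgue point, local doubling,
Newtonian space, noncomplete metric space, Poincar\'e inequality, upper
gradient.}

\section{Introduction}

The purpose of this note is to give a short proof of the extension theorem for
Newtonian functions due to Bj\"orn--Bj\"orn~\cite{BB}, working only with
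averages over balls.

Let $1\le p<\infty$ and let $X=(X,d,\mu)$ be a metric space with a complete
Borel regular measure which is positive and finite on balls. On the completion
$\Xhat$ we use the measure $\muhat$ obtained by completing the Borel measure
$E\mapsto\mu(E\cap X)$. Balls are open, and those in $\Xhat$ are written
$\Bhat(x,r)$. If $\Om\subset X$ is open, then
$\Omhat=\Xhat\setminus\overline{X\setminus\Om}$ is the largest open subset of
$\Xhat$ whose trace on $X$ is $\Om$.

\begin{deff}\label{def-within}
Let $U\subset X$ be open. The measure $\mu$ is \emph{doubling within $U$} if
$\mu(2B)\le C_\mu\mu(B)$ for all balls $B\subset U$. The
\emph{$p$-Poincar\'e inequality holds within $U$} if
\begin{equation}\label{eq-PI}
 \fint_B|u-u_B|\,d\mu\le\CPI r_B\biggl(\fint_{\la B}g^p\,d\mu\biggr)^{1/p}
\end{equation}
whenever $B\subset U$ is a ball, $u\in L^1(\la B)$ and $g$ is an upper
gradient of $u$ in $\la B$. Here $r_B$ is the radius, $u_B=\fint_Bu\,d\mu$ is
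the average, and $C_\mu$, $\CPI$ and $\la\ge1$ are constants. These properties
are \emph{semilocal} if they hold within each ball, with constants depending
on the ball, and \emph{global} if they hold within $X$.
\end{deff}

For $p>1$, and with an unspecified constant $A_0$, the following is
\cite[Theorem~1.2]{BB}. The more detailed \cite[Theorem~4.1]{BB} is contained
in Theorem~\ref{thm-ext} below.

\begin{thm}\label{thm-intro}
Suppose that $\mu$ is doubling and the $p$-Poincar\'e inequality holds within
a ball $B_0$. Let $\Om\subset B_0$ be open, $u\in\Np(\Om)$ and
\begin{equation}\label{eq-uhat}
 \uhat(x)=\limsup_{r\to0}\fint_{\Bhat(x,r)\cap X}u\,d\mu,\quad x\in\Omhat.
\end{equation}
Then $\uhat\in\Np(\Omhat)$ and $\uhat=u$ $C_p^X$-q.e.\ in $\Om$. The minimal
$p$-weak upper gradients, taken in $\Omhat$ and $\Om$ respectively, satisfy
\[
 g_{\uhat}\le A_0g_u\quad\text{a.e.\ in }\Om,
 \qquad\text{where }A_0=8C_\mu^2\CPI.
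\]
\end{thm}

Earlier versions, for locally compact spaces with global assumptions, are
found in Aikawa--Shanmugalingam~\cite[Proposition~7.1]{AS} and
Heinonen--Koskela--Shanmugalingam--Tyson~\cite[Lemma~8.2.3]{HKST}. The proof
in \cite{BB} approximates $u$ by discrete convolutions, built from Whitney
covers and partitions of unity as in Heikkinen--Koskela--Tuominen~\cite{HKT}.
It takes a weak limit of their gradients, which is then estimated pointwise.
Formula~\eqref{eq-uhat} comes from the quasieverywhere Lebesgue point theorem
in Bj\"orn--Bj\"orn~\cite{BBloc}, and thereby from the self-improvement
theorem of Keith--Zhong~\cite{KZ}. The case $p=1$ is due to
Bj\"orn--Bj\"orn--Lahti~\cite{BBL}, who combine discrete convolutions with the
Dunford--Pettis theorem and with results of
Kinnunen--Korte--Shanmugalingam--Tuominen~\cite{KKST} and Rajala~\cite{Ra}.

Our proof has two steps. First, the averages of $u$ at scale $r$ satisfy the
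upper gradient inequality on curves longer than $r$, with an $L^p$-average of
$g_u$ as gradient. These gradients converge \emph{strongly} to a multiple of
$g_u$, so one sequence of radii gives the extension and the pointwise bound at
once. Second, a covering argument shows that the remaining radii make no
difference on almost every curve, which gives \eqref{eq-uhat}. The only
nontrivial tools are Lebesgue's differentiation theorem and the $5r$-covering
lemma.

The inequality along long curves is a known device. It appears for ball
averages in Di Marino--Squassina~\cite[Section~3.2]{DS}, and for piecewise
constant approximations in Ambrosio--Colombo--Di Marino~\cite{ACD} and
Alvarado--Haj\l asz--Mal\'y~\cite{AHM}. Our passage to the limit resembles the
one in \cite{AHM}, without its weak convergence. That \eqref{eq-PI} for a
single pair $(u,g)$ makes $Cg$ a gradient of some representative of $u$ goes
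back to Franchi--Haj\l asz--Koskela~\cite{FHK}. The second step is modelled on
the Euclidean covering arguments in Evans--Gariepy~\cite[Chapter~4]{EG}. In
place of the Besicovitch theorem we select radii at which $g^p\,d\mu$ is
doubling, an idea familiar from nondoubling harmonic analysis, see
Tolsa~\cite{To}. We do not know of an earlier use of it for the present
purpose. The question whether one can always take $A_0=1$, raised in
\cite{BB}, is not addressed here.

\section{Curves, upper gradients and Newtonian spaces}\label{sect-prelim}

The material in this section is standard, see \cite{BBbook} and \cite{HKST}.
Curves are nonconstant, compact, rectifiable and parameterized by arc length.
A curve family is \emph{exceptional} if there is a Borel function
$0\le\rho\in L^p(X)$ with $\int_\ga\rho\,ds=\infty$ for all its members. A
property holds for \emph{$p$-a.e.\ curve} if it fails only on an exceptional
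family. A Borel function $g\ge0$ is an \emph{upper gradient} of
$f:X\to[-\infty,\infty]$ if
\begin{equation}\label{eq-ug}
 |f(\ga(0))-f(\ga(l_\ga))|\le\int_\ga g\,ds
\end{equation}
for all curves $\ga:[0,l_\ga]\to X$, the left-hand side being $\infty$ unless
both values are finite. It is a \emph{$p$-weak upper gradient} if this holds
for $p$-a.e.\ curve.

The space $D^p(X)$ consists of the everywhere defined, measurable and a.e.\
finite functions with an upper gradient in $L^p(X)$. Each such $f$ has an
a.e.\ smallest $p$-weak upper gradient $g_f\in L^p(X)$. The \emph{Newtonian
space} is $\Np(X)=D^p(X)\cap L^p(X)$, with
$\|f\|_{\Np(X)}^p=\|f\|_p^p+\|g_f\|_p^p$. Open subsets are treated as metric
spaces themselves. The \emph{capacity} $C_p^X(E)$ is the infimum of
$\|f\|^p_{\Np(X)}$ over all $f$ with $f=1$ on $E$, and \emph{q.e.}\ means
outside a set of capacity zero.

The following facts are immediate from the definitions.
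\begin{enumerate}
\item\label{f-sub}
Countable unions of exceptional families are exceptional, and so is the family
of curves with a subcurve in a given exceptional family. As $X$ is
Lindel\"of, being a $p$-weak upper gradient is thus a local property.
\item\label{f-null}
$p$-a.e.\ curve has zero length in a given null set.
\item\label{f-weak}
If $g\in L^p(X)$ is a $p$-weak upper gradient of $f$, then there is
$\rho\in L^p(X)$ such that $g+\eps\rho$ is an upper gradient for all $\eps>0$.
Moreover, $f$ is absolutely continuous along $p$-a.e.\ curve.
\item\label{f-Fug}
(Fuglede's lemma) If $\sum_k\|h_k\|_p<\infty$, then $\int_\ga|h_k|\,ds\to0$
for $p$-a.e.\ curve. (Take $\rho=\sum_k|h_k|$.)
\item\label{f-cap}
If $\mu(N)=0$ and $p$-a.e.\ curve avoids $N$, then $C_p^X(N)=0$. (Test with
$\chi_N$.)
\end{enumerate}

We quote two classical results. By \emph{Lebesgue's theorem}, if $\mu$ is
doubling within $U$ and $f\in L^1(U)$, then $\fint_{B(x,r)}f\,d\mu\to f(x)$ as
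$r\to0$ for a.e.\ $x\in U$, see \cite[Section~3.4]{HKST} or
\cite[Theorem~3.9]{BBloc}. By the \emph{$5r$-covering lemma}, a family of
balls with bounded radii has a countable disjoint subfamily whose fivefold
dilates cover its union, see \cite[Theorem~1.2]{He}.

\begin{remark}
Finiteness a.e.\ is not part of the definition of $D^p$ in \cite{BB}, but
requiring it excludes only a trivial case. Suppose that the $p$-Poincar\'e
inequality holds within $B_0\supset\Om$, that $u$ has an upper gradient in
$L^p(\Om)$ and that $I=\{|u|=\infty\}$ has positive measure. Choose $x\in I$
with $\mu(I\cap B(x,r))>0$ for all $r$. Since $p$-a.e.\ curve avoids $I$, zero
is a $p$-weak upper gradient of $(1+d(\cdot,x))\chi_I$, which is therefore
a.e.\ constant near $x$. Hence $x$ is isolated, and \eqref{eq-PI} for
$\chi_{\{x\}}$ gives $B_0=\{x\}$. There is then nothing to extend.
\end{remark}

\section{Poincar\'e inequalities and ball averages}\label{sect-av}

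This section contains the core of the proof. It deals with a single pair of
functions, and will later be used with $\Xhat$ in place of $X$.

\begin{prop}\label{prop-main}
Let $V$ be a ball such that $\mu$ is doubling within $2V$. Let
$u\in L^1(2V)$ and $0\le g\in L^p(2V)$ be Borel functions satisfying
\eqref{eq-PI} for all balls $B$ with $\la B\subset2V$. Then
$A_0g=8C_\mu^2\CPI g$ is a $p$-weak upper gradient in $V$ of
\[
 u^*(x):=\limsup_{r\to0}\fint_{B(x,r)}u\,d\mu.
\]
\end{prop}

We keep these assumptions for the rest of the section. Radii are tacitly so
small that all balls that occur lie in $2V$, and $C$ denotes constants
depending only on $p$, $C_\mu$, $\CPI$ and $\la$. For $x\in V$ let
\[
 u_r(x)=\fint_{B(x,r)}u\,d\mu\quad\text{and}\quad
 G_r(x)=\biggl(\fint_{B(x,\la r)}g^p\,d\mu\biggr)^{1/p}.
\]
These are Borel in $x$ and left-continuous in $r$, so $u^*$ is Borel too. By
\eqref{eq-PI},
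\begin{equation}\label{eq-basic}
 |u_s(y)-u_r(x)|\le\frac{\mu(B(x,r))}{\mu(B(y,s))}\,\CPI rG_r(x)
 \quad\text{if }B(y,s)\subset B(x,r).
\end{equation}
Since $\mu(B(y,s))\le C_\mu\mu(B(x,s))$ when $d(x,y)<s$, Tonelli's theorem
gives
\begin{equation}\label{eq-Ton}
 \int_{B(z,R)}\biggl(\fint_{B(x,s)}f\,d\mu\biggr)d\mu(x)
 \le C_\mu\int_{B(z,R+s)}f\,d\mu
 \quad\text{if }f\ge0\text{ and }B(z,R)\subset V.
\end{equation}

\begin{lem}\label{lem-seq}
There is a sequence $\eps_k\to0$ such that $A_0g$ is a $p$-weak upper gradient
in $V$ of $v:=\limsup_{k\to\infty}u_{\eps_k}$.
\end{lem}

\begin{proof}
Let $\ga$ be a curve in $V$ with $l_\ga\ge r$, and cut it into arcs of length
between $r/2$ and $r$. Let $\sigma$ be one of them, with endpoints $y$ and
$y'$. For every $z$ on $\sigma$ we have
$B(y,r)\subset B(z,2r)\subset B(y,4r)$, and likewise for $y'$. Comparing both
$u_r(y)$ and $u_r(y')$ with $u_{2r}(z)$ by \eqref{eq-basic} yields
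\[
 |u_r(y)-u_r(y')|\le4C_\mu^2\CPI r\inf_\sigma G_{2r}
 \le A_0\int_\sigma G_{2r}\,ds.
\]
Summing over the arcs, we get
\begin{equation}\label{eq-long}
 |u_r(\ga(0))-u_r(\ga(l_\ga))|\le A_0\int_\ga G_{2r}\,ds.
\end{equation}

Next, $G_r^p\to g^p$ in $L^1(V)$ as $r\to0$. For bounded $g$ this follows from
Lebesgue's theorem and dominated convergence, and \eqref{eq-Ton} extends it to
all $g$ by truncation. As $|G_r-g|^p\le|G_r^p-g^p|$, we can choose
$\eps_k\to0$ with $\sum_k\|G_{2\eps_k}-g\|_{L^p(V)}<\infty$. Also, $v=u$ a.e.\
by Lebesgue's theorem. So by \ref{f-null} and \ref{f-Fug}, $p$-a.e.\ curve
$\ga$ in $V$ contains a point where $v$ is finite and satisfies
$\int_\ga g\,ds<\infty$ and $\int_\ga|G_{2\eps_k}-g|\,ds\to0$. Apply
\eqref{eq-long} with $r=\eps_k$ to the subcurves of such a $\ga$, and let
$k\to\infty$. This shows first that $v$ is finite on $\ga$, and then that
\eqref{eq-ug} holds for $v$ and $A_0g$.
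\end{proof}

It remains to compare $v$ with $u^*$. The point of the next lemma is that the
ball on the right is \emph{smaller} than the one on the left, as the
$5r$-covering lemma requires.

\begin{lem}\label{lem-radii}
Let $x\in V$ and $b\in\mathbf{R}$ be such that $v(x)<b<u^*(x)$. Then there are
arbitrarily small $r>0$ with
\begin{equation}\label{eq-good}
 \int_{B(x,6\la r)}(b-u)_+^p\,d\mu\le Cr^p\int_{B(x,\la r)}g^p\,d\mu.
\end{equation}
\end{lem}

\begin{proof}
We begin with the usual telescoping estimate, cf.\ \cite{HaKo}. If
$B=B(x,R)\subset V$, then by \eqref{eq-basic} and Lebesgue's theorem,
\[
 |u(y)-u_{2R}(x)|\le CRG_{2R}(x)+C\sum_{k=0}^\infty2^{-k}RG_{2^{-k}R}(y)
 \quad\text{for a.e.\ }y\in B.
\]
By \eqref{eq-Ton}, $\fint_BG_s^p\,d\mu\le CG_{2R}(x)^p$ for $s\le R$. Thus
Minkowski's inequality gives
\begin{equation}\label{eq-pp}
 \biggl(\fint_{B(x,R)}|u-u_{2R}(x)|^p\,d\mu\biggr)^{1/p}\le CRG_{2R}(x).
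\end{equation}

From now on $u_r$ and $G_r$ are evaluated at $x$. Let $K=12\la$ and
$t_j=K^{-j}$. By \eqref{eq-basic} there is $C_1=C_1(C_\mu,\CPI,\la)$ such that
\begin{equation}\label{eq-step}
 |u_s-u_{t_j}|\le C_1t_jG_{t_j}\quad\text{for }t_{j+1}\le s\le t_j.
\end{equation}
Call $j$ \emph{good} if $G_{t_{j-1}}\le G_{t_j}$. There are infinitely many
good $j$. Otherwise $G_{t_j}$ would be bounded, so $u_r$ would converge by
\eqref{eq-step}, contradicting $v(x)<u^*(x)$.

Put $F_j=u_{t_j}+2C_1t_jG_{t_j}$. By \eqref{eq-step},
$\limsup_jF_j\ge u^*(x)>b$. If $j$ is not good, then \eqref{eq-step} and
$2t_j\le t_{j-1}$ give
\[
 F_j\le u_{t_{j-1}}+C_1t_{j-1}G_{t_{j-1}}+2C_1t_jG_{t_{j-1}}\le F_{j-1}.
\]
So $F_j$ can increase only at good indices, and hence $F_j>b$ for infinitely
many good $j$. For such $j$ and $r=t_j$ we have $G_{Kr}\le G_r$ and, by
\eqref{eq-step} once more, $b<F_j\le u_{Kr}+CrG_r$. Therefore
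$(b-u)_+\le|u-u_{Kr}|+CrG_r$, and \eqref{eq-pp} with $R=6\la r$ yields
\[
 \biggl(\fint_{B(x,6\la r)}(b-u)_+^p\,d\mu\biggr)^{1/p}
 \le CrG_{Kr}+CrG_r\le CrG_r.
\]
By the doubling property, this implies \eqref{eq-good}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-main}]
Clearly $v\le u^*$. By Lemma~\ref{lem-seq} and \ref{f-sub}, it suffices to
show that for each rational $b$, $p$-a.e.\ curve in $V$ avoids
\[
 E=\{x\in V:v(x)<b<u^*(x)\}.
\]
As $v=u^*=u$ a.e., we have $\mu(E)=0$. So for each $n\ge1$ there is an open
set $W$ with $E\subset W\subset V$ and $\int_Wg^p\,d\mu<2^{-np}$. By
Lemma~\ref{lem-radii} and the $5r$-covering lemma, there are disjoint balls
$B(x_i,\la r_i)$ satisfying \eqref{eq-good}, such that
\[
 r_i\le1/n,\quad B_i:=B(x_i,6\la r_i)\subset W\quad\text{and}\quad
 E\subset\bigcup_iB(x_i,5\la r_i).
\]
Let $\rho_n=\sup_ir_i^{-1}(b-v)_+\chi_{B_i}$. Then
\[
 \int_V\rho_n^p\,d\mu\le\sum_ir_i^{-p}\int_{B_i}(b-u)_+^p\,d\mu
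 \le C\int_Wg^p\,d\mu\le C2^{-np}.
\]
By \ref{f-weak} and \ref{f-Fug}, for $p$-a.e.\ curve $\ga$ in $V$ the function
$v\circ\ga$ is continuous and $\int_\ga\rho_n\,ds\to0$. Suppose that
$\ga(t_0)\in E$ for such a curve, and let $n>1/l_\ga$. Then
$\ga(t_0)\in B(x_i,5\la r_i)$ for some $i$. The part of $\ga$ where
$|t-t_0|\le r_i$ lies in $B_i$ and has length at least $r_i$. Hence
\[
 \int_\ga\rho_n\,ds\ge\min_{|t-t_0|\le1/n}\bigl(b-v(\ga(t))\bigr)
 \to b-v(\ga(t_0))>0\quad\text{as }n\to\infty,
\]
which is a contradiction.
\end{proof}

\section{Extensions to the completion}\label{sect-ext}

A set $\Om$ is \emph{$p$-path open} in $\Xhat$ if $\ga^{-1}(\Om)$ is
relatively open in $[0,l_\ga]$ for $p$-a.e.\ curve $\ga$ in $\Xhat$.

\begin{thm}\label{thm-ext}
Let $\Om\subset X$ be open, let $u\in D^p(\Om)$ and define $\uhat$ by
\eqref{eq-uhat}. Suppose that $\mu$ is doubling and the $p$-Poincar\'e
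inequality holds within $\Om$.
\begin{itemize}
\item[\textup{(i)}]
We have $\uhat\in D^p(\Omhat)$, $\uhat=u$ $C_p^X$-q.e.\ in $\Om$ and
$g_u\le g_{\uhat}\le8C_\mu^2\CPI g_u$ a.e.\ in $\Om$.
\item[\textup{(ii)}]
If $\Om$ is $p$-path open in $\Xhat$, then the function $\ut$ which equals $u$
in $\Om$ and $\uhat$ in $\Omhat\setminus\Om$ belongs to $D^p(\Omhat)$, and
$g_{\ut}=g_u$ a.e.\ in $\Om$.
\end{itemize}
Part \textup{(ii)} remains true if the assumptions within $\Om$ are replaced
by semilocal assumptions on $X$.
\end{thm}

The assumptions within $\Om$ are satisfied if they hold within a ball
containing $\Om$. They are thus satisfied for all bounded $\Om$ in the
semilocal case, and for all $\Om$ in the global case. So every case of
\cite[Theorem~4.1]{BB} is covered.

Each Borel function on $X$ is the restriction of a Borel function on $\Xhat$,
with the same integral. In particular, a family of curves in $X$ is
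exceptional in $X$ if and only if it is exceptional in $\Xhat$. The
approximation of balls in the proof below is the one used in
\cite[Section~3]{BB}.

\begin{proof}
Let $g$ be a Borel function on $\Xhat$ which equals $g_u$ in $\Om$. In
integrals over subsets of $\Xhat$, we replace $u$ by a Borel function which
equals it a.e.\ in $\Om$.

(i) Let $B$ be a ball with $\la B\subset\Om$. By \ref{f-weak}, inequality
\eqref{eq-PI} holds for $g$ and the truncations of $u$ at $\pm k$. Since $u$
is bounded on a subset of $B$ of positive measure, the averages of these
truncations over $B$ stay bounded, and then so do their $L^1(B)$-norms.
Letting $k\to\infty$ shows that $u\in L^1(B)$ and that $(u,g)$ satisfies
\eqref{eq-PI} on $B$.

Consequently, each point of $\Omhat$ is the centre of a ball $V$ in $\Xhat$
with $2V\subset\Omhat$ and $u\in L^1(2V)$. Given $\Bhat=\Bhat(x,r)\subset2V$,
choose $z_k\in X$ with $z_k\to x$ and let $B_k=B(z_k,r-d(z_k,x))$. For every
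$t\ge1$ we have $tB_k\subset t\Bhat$ and $\chi_{tB_k}\to\chi_{t\Bhat}$
pointwise on $X$. By dominated convergence, the doubling inequality passes
from $B_k$ to $\Bhat$, and so does \eqref{eq-PI} for $(u,g)$ if
$\la\Bhat\subset2V$. The constants are unchanged.
Proposition~\ref{prop-main}, applied in $\Xhat$, shows that $A_0g$ is a
$p$-weak upper gradient of $\uhat$ in $V$, and hence in $\Omhat$ by
\ref{f-sub}. As $\uhat=u$ a.e.\ by Lebesgue's theorem, we get
$\uhat\in D^p(\Omhat)$ and $g_{\uhat}\le A_0g_u$ a.e.\ in $\Om$.

Let $N=\{x\in\Om:\uhat(x)\ne u(x)\}$. Along $p$-a.e.\ curve in $\Om$, the
functions $u$ and $\uhat$ are continuous and agree a.e., so the curve avoids
$N$. A curve in $X$ which meets $N$ has a subcurve in $\Om$ which meets $N$.
Thus $p$-a.e.\ curve in $X$ avoids $N$, and $C_p^X(N)=0$ by \ref{f-cap}. It
also follows that $g_{\uhat}|_\Om$ is a $p$-weak upper gradient of $u$, whence
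$g_u\le g_{\uhat}$ a.e.

(ii) The same subcurve argument now shows that $p$-a.e.\ curve in $\Xhat$
avoids $N$. So $\ut$ and $\uhat$ agree a.e.\ and have the same $p$-weak upper
gradients. We need to show that $g$ is one of them. For $p$-a.e.\ curve $\ga$
in $\Omhat$,
\begin{equation}\label{eq-three}
 \begin{gathered}
 \ga^{-1}(\Om)\text{ is relatively open},\quad
 \uhat\circ\ga\text{ is absolutely continuous},\\
 \text{and $(\uhat,g)$ satisfies \eqref{eq-ug} on all subcurves lying in }\Om.
 \end{gathered}
\end{equation}
Hence $|(\uhat\circ\ga)'|\le g\circ\ga$ a.e.\ in $\ga^{-1}(\Om)$. If
$\muhat(\Xhat\setminus X)=0$, as in \cite{BB}, then by \ref{f-null} this holds
a.e.\ in $[0,l_\ga]$ for $p$-a.e.\ curve, and integration gives \eqref{eq-ug}.
The only other possibility is that $X$ is nonmeasurable in $\Xhat$, which is
dealt with in Remark~\ref{rmk-nonmeas}.

Finally, under semilocal assumptions, fix $x_0\in X$ and apply (ii) to the
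$p$-path open sets $\Om\cap B(x_0,k)$. The definition of $\ut$ is local, so
$g$ is a $p$-weak upper gradient of $\ut$ in $\Omhat\cap\Bhat(x_0,k)$ for
every $k$, and thus in $\Omhat$. Hence $\ut\in D^p(\Omhat)$ and
$g_{\ut}\le g_u$ a.e.\ in $\Om$. The reverse inequality follows by restriction
to $\Om$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-intro}]
Apply Theorem~\ref{thm-ext}\,(i) and note that
$\|\uhat\|_{L^p(\Omhat)}=\|u\|_{L^p(\Om)}$.
\end{proof}

\begin{remark}\label{rmk-nonmeas}
It is pointed out in \cite{BBL} that $\Xhat\setminus X$ may fail to be
$\muhat$-measurable. This affects only the last step in the proof of (ii),
where $\Xhat\setminus X$ should then be replaced by the following set $Z$.
Choose a Borel function $0\le\rho\in L^p(\Omhat)$ such that \eqref{eq-three}
holds whenever $\int_\ga\rho\,ds<\infty$. Let $Z$ consist of the points
$\ga(0)$, where $\ga:[0,1]\to\Omhat$ is any nonconstant rectifiable path with
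$\int_\ga\rho\,ds<\infty$ and
\[
 |\uhat(\ga(t))-\uhat(\ga(0))|>\int_{\ga|_{[0,t]}}g\,ds
 \quad\text{for arbitrarily small rational }t>0.
\]
Line integrals of Borel functions are Borel functions of the path, so these
paths form a Borel subset of the Polish space $C([0,1];\Xhat)$. Thus $Z$ is
analytic, and hence $\muhat$-measurable, see \cite[Theorem~21.10]{Ke}. By
\eqref{eq-three}, $Z\cap X=\varnothing$, so $\muhat(Z)=0$. For $p$-a.e.\ curve
$\ga$ in $\Omhat$ we therefore have $\ga(t)\notin Z$ for a.e.\ $t$. Using the
definition of $Z$ for $\ga|_{[t,l_\ga]}$ gives
$|(\uhat\circ\ga)'(t)|\le g(\ga(t))$ for a.e.\ $t$, as required.
\end{remark}

\begin{remark}
The existence of Lebesgue points q.e., which is an ingredient in \cite{BB} and
\cite{BBL}, is here a consequence. Applying Theorem~\ref{thm-ext}\,(i) to
$|u-c|$ shows that for $C_p^X$-q.e.\ $x\in\Om$ and all rational $c$,
\[
 \limsup_{r\to0}\fint_{B(x,r)}|u-c|\,d\mu=|u(x)-c|.
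\]
Since $u$ is finite q.e.\ by \ref{f-cap}, letting $c\to u(x)$ gives
$\fint_{B(x,r)}|u-u(x)|\,d\mu\to0$ for q.e.\ $x\in\Om$.
\end{remark}

\end{document}
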